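\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ux}{\underline{x}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\subs}{\subseteq}

\numberwithin{equation}{section}

\begin{document}

\title[A convexity proof for products of simplices]{A convexity proof of the density theorem\\ for products of simplices}
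\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\De$ be a direct product of non-degenerate simplices $\De_i\subs\R^{n_i}$, where $\De_i$ has $n_i$ vertices. Lyall and Magyar used hypergraph regularity to show that every large dilate of $\De$ embeds isometrically into any given set of positive upper Banach density. We give a short proof whose tools are the inequalities of H\"older and Jensen and one explicit kernel. It uses no regularity lemma, box norms, singular integrals or Fourier analysis. For a subset of the unit cube of measure $\de$ it gives an interval of dilates of length $\exp(-C\log^2(2/\de))$, where the previous bound was $\exp(-\de^{-C})$. Combined with known exponential sum estimates, the same argument proves the lattice version, with a single exponential in place of a tower.
\end{abstract}

\maketitle

\setlength{\parskip}{3pt}

\section{Introduction}

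\subsection{Existing Results I: Simplices and their Products in Subsets of $\R^n$}

The \emph{upper Banach density} of a measurable set $S\subs\R^n$ is the quantity
\[\de^*(S)=\lim_{N\to\infty}\ \sup_{t\in\R^n}\ N^{-n}\,|S\cap(t+[0,N)^n)|.\]
A planar set with $\de^*(S)>0$ realizes every large distance. This is due to Furstenberg, Katznelson and Weiss \cite{FKW}. Other proofs were given by Falconer and Marstrand \cite{FM} and by Bourgain, whose argument applies to any \emph{non-degenerate simplex}, that is, to any affinely independent set.

\begin{thmA}[Bourgain \cite{Bourgain}]
Suppose that $\De\subs\R^n$ is a non-degenerate simplex with $n$ vertices and that $S\subs\R^n$ has $\de^*(S)>0$. Then for every sufficiently large $\la$ there is an isometric copy of $\la\De$ in $S$.
\end{thmA}

Lyall and Magyar extended this to products of two simplices in \cite{LM18}, and to arbitrary products in \cite{LM}. The latter proof is an induction on the uniformity of a hypergraph, with a multiscale regularity lemma at each step. It also shows that a subset of the unit cube of measure $\de$ contains copies at all scales in an interval whose length $c(\de)$ is the reciprocal of a tower of exponentials.

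A second approach, through multilinear singular integrals, was developed for rectangular boxes by Durcik and Kova\v{c} \cite{DK1,DK2} and by Kova\v{c} \cite{Kovac22}. Durcik and Stip\v{c}i\'c \cite{DS} used it to prove the statement about the unit cube for all products of simplices, with $c(\de)=\exp(-\de^{-C})$. A recent preprint of Magyar and Sun \cite{MS} treats all spherical configurations, in sufficiently high dimensions, by higher order Fourier analysis.

\subsection{New Results I: A Short Proof for Products of Simplices in $\R^n$}

By a \emph{product copy} of $\la(\De_1\times\cdots\times\De_d)$ we mean a set $\De_1'\times\cdots\times\De_d'$ in which each $\De_i'$ is isometric to $\la\De_i$ and lies in the same coordinate space as $\De_i$. Our aim is to give a simple proof of the following result. It is Theorem 1.2 of \cite{LM}, with a better bound in Part (ii).

\begin{thm}\label{main}
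For $1\leq i\leq d$ let $\De_i\subs\R^{n_i}$ be a non-degenerate simplex with $n_i$ vertices. Put $\De=\De_1\times\cdots\times\De_d$ and $n=n_1+\cdots+n_d$.
\begin{itemize}
\item[(i)] For every measurable $S\subs\R^n$ with $\de^*(S)>0$ there is a $\la_0=\la_0(S,\De)$ such that $S$ contains a product copy of $\la\De$ whenever $\la\geq\la_0$.

\smallskip
\item[(ii)] For every measurable $S\subs[0,1]^n$ with $|S|\geq\de>0$ there is an interval $I$ of length at least $\exp(-C_\De\log^2(2/\de))$ such that $S$ contains a product copy of $\la\De$ whenever $\la\in I$.
\end{itemize}
\end{thm}

The case $n_1=\cdots=n_d=2$ is that of $d$-dimensional rectangles in $\R^{2d}$, which is Theorem 1.1 of \cite{LM}.

\subsection{Existing Results II: Simplices and their Products in Subsets of $\Z^n$}

In $\Z^n$ we define $\de^*$ using counting measure, and take dilates from the set $\sqrt{\N}$ of square roots of positive integers.

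\begin{thmB}[Magyar \cite{Magyar}]
Suppose that $\De\subs\Z^{2m+3}$ is a non-degenerate simplex with $m$ vertices and that $\de>0$. There is a $q_0\in\N$ such that every $S\subs\Z^{2m+3}$ with $\de^*(S)\geq\de$ contains an isometric copy of $q_0\la\De$ for each sufficiently large $\la\in\sqrt{\N}$.
\end{thmB}

This too was extended to products in \cite{LM}, with a tower-type bound on $q_0$.

\subsection{New Results II: Products of Simplices in $\Z^n$}

Our argument also gives Theorems 1.3 and 1.4 of \cite{LM}, in the following sharper form.

\begin{thm}\label{mainZ}
For $1\leq i\leq d$ let $\De_i\subs\Z^{D_i}$ be a non-degenerate simplex with $n_i$ vertices, where either $D_i\geq 2n_i+3$, or $n_i=2$ and $D_i\geq5$. Put $\De=\De_1\times\cdots\times\De_d$ and $n=D_1+\cdots+D_d$. For each $0<\de\leq1$ there is a positive integer $q_0\leq\exp((2/\de)^{C_\De})$ with the following properties.
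\begin{itemize}
\item[(i)] Every $S\subs\Z^n$ with $\de^*(S)\geq\de$ contains a product copy of $q_0\la\De$ for each sufficiently large $\la\in\sqrt{\N}$.

\smallskip
\item[(ii)] If $N\geq q_0^4$, then every $S\subs\{1,\dots,N\}^n$ with $|S|\geq\de N^n$ contains a product copy of $\la\De$ for some integer $1\leq\la\leq N$.
\end{itemize}
\end{thm}

This covers every $d$-dimensional rectangle in $\Z^{5d}$, since by the four squares theorem such a rectangle is isometric to a product of two-point subsets of $\Z^5$.

\emph{Quantitative Remark.} The sets $(r\Z)^n$ with $r\leq\de^{-1/n}$, considered in \cite{LM}, show that Part (i) requires $q_0\geq c_\De\lcm\{r:r\leq\de^{-1/n}\}$ as soon as $\De$ has an edge. Our bound on $q_0$ is therefore optimal up to the exponent $C_\De$.

\subsection{Notations and Outline}

Constants $c,C>0$, and those implicit in the $O$-notation, depend only on the simplices and the dimensions. We set $\kappa=n_1\cdots n_d$ and ignore the trivial case $\kappa=1$. After discarding a null set we may assume that $S$ is Borel, and all sets and functions below are Borel. A sequence of positive numbers is \emph{lacunary} if each term is at most half of the one before.

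The idea of the proof is as follows. Let $\si$ be the distribution of a random copy of a dilated simplex with $m$ vertices. Let $\mu$ and $\mu'$ be the distributions of $m$ independent points in a random dyadic cube that is, respectively, much larger and much smaller than this copy. On sets of the form $A^m$ we have, up to small errors,
\[\si\leq\mu'\qquad\text{and}\qquad\mu\leq\theta\si+(1-\theta)\mu',\]
where $\theta>0$ is a constant. Both sides of each inequality are positive measures, so Fubini's theorem allows us to multiply these inequalities over the $d$ factors. Consequently, whenever $S$ misses a dilate of $\De$, a certain probability grows by a constant factor. This can happen only a bounded number of times.

Section \ref{model} contains the Fubini step and Section \ref{single} proves the two inequalities. Theorem \ref{main} follows in Section \ref{general}, and its proof quotes no result from the literature. Theorem \ref{mainZ} is proved in Section \ref{lattice}. There, like \cite{LM}, we use number theoretic estimates of Kitaoka and Magyar.

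Several ingredients are borrowed. The use of lacunary scales, with a coarse and a fine approximation at each, is due to Bourgain \cite{Bourgain}, and Lemma \ref{dyadic} is a form of his smoothing estimate. We prove it in physical space, in the spirit of \cite{FM}. The comparison with unrestricted counts in small cubes comes from \cite{LM18,LM}, and similar dyadic quantities are telescoped in \cite{Kovac11}. The slicing in Section \ref{model} goes back at least to Erd\H{o}s \cite{Erdos}. For distances and single simplices, the principle that each missing scale costs a constant factor appears in work of Bukh \cite{Bukh} and Castro-Silva \cite{CS}. What we believe to be new is the pair of inequalities above and their use in place of regularity.

\section{Model case: slicing, and vector spaces over finite fields}\label{model}

Let $Q_1,\dots,Q_d$ be probability spaces and let $S\subs Q_1\times\cdots\times Q_d$ have measure $|S|$. For $\ux_i\in Q_i^{n_i}$ write $X_i\subs Q_i$ for the set of entries of $\ux_i$. Given positive measures $\alpha_i$ on $Q_i^{n_i}$, define
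\[\La_S(\alpha_1,\dots,\alpha_d):=(\alpha_1\times\cdots\times\alpha_d)\bigl\{(\ux_1,\dots,\ux_d):\ X_1\times\cdots\times X_d\subs S\bigr\}.\]
This expression is linear in each $\alpha_i$.

\begin{lem}[Slicing]\label{slice}\
\begin{itemize}
\item[(a)] Let $\eps\geq0$, and let $\alpha_i,\beta_i$ be positive measures of mass at most $1$ such that $\alpha_i(A^{n_i})\leq\beta_i(A^{n_i})+\eps$ for all $i$ and all $A\subs Q_i$. Then
$\La_S(\alpha_1,\dots,\alpha_d)\leq\La_S(\beta_1,\dots,\beta_d)+d\eps$.

\smallskip
\item[(b)] If $\mu_i$ is the product probability measure on $Q_i^{n_i}$, then $\La_S(\mu_1,\dots,\mu_d)\geq|S|^\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Once the $\ux_j$ with $j\neq i$ are fixed, the condition $X_1\times\cdots\times X_d\subs S$ says that $\ux_i\in A^{n_i}$, where
\[A=\{x\in Q_i:\ X_1\times\cdots\times X_{i-1}\times\{x\}\times X_{i+1}\times\cdots\times X_d\subs S\}.\]
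By Fubini's theorem we may therefore replace $\alpha_i$ by $\beta_i$, one index at a time, at a cost of $\eps$ each.

(b) Let $p_i$ be the probability that $X_1\times\cdots\times X_i\times\{x_{i+1}\}\times\cdots\times\{x_d\}\subs S$, all points being chosen independently. Slicing in the same way gives a random set $A\subs Q_i$ with $p_{i-1}=\E|A|$ and $p_i=\E|A|^{n_i}$. Hence $p_i\geq p_{i-1}^{n_i}$ by Jensen's inequality, and so $p_d\geq p_0^\kappa=|S|^\kappa$.
\end{proof}

As an illustration, which is not needed later, let $Q_i=\FF_q^2$ with $q$ odd and let $n_i=2$. For $t\neq0$ let $\si_t$ be the uniform probability measure on pairs $(x,x')$ with $|x-x'|^2=t$. It is known \cite{IR} that $\si_t(A^2)=\mu_i(A^2)+O(q^{-1/2})$ for every $A\subs\FF_q^2$. For a set $S\subs\FF_q^{2d}$ of density $\de$, Lemma \ref{slice} then gives
\[\La_S(\si_{t_1},\dots,\si_{t_d})\geq\de^{2^d}-O(q^{-1/2}),\]
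which is the count of rectangles obtained by regularity in \cite[Section 2]{LM}. In $\R^n$ such an approximate equality need not hold at a given scale, and we use two inequalities instead.

\section{The case of a single simplex}\label{single}

\subsection{Two comparison inequalities}

Let $G$ be $\R^D$ or $\Z^D$, let $Q\subs G$ be a cube, and normalize Haar measure on $G$ so that $|Q|=1$. Functions on $Q$ are extended by zero. A \emph{random configuration} is a random element $y=(y_1,\dots,y_m)$ of $G^m$ with $y_1=0$. We attach to it the form
\[\NN(g_1,\dots,g_m):=\E_y\int_G g_1(x+y_1)\cdots g_m(x+y_m)\,dx.\]
We also attach to it a measure $\si$, namely the restriction to $Q^m$ of the law of $(x+y_1,\dots,x+y_m)$, where $x$ is uniform in $Q$ and independent of $y$. Thus $\si$ has mass at most $1$, and $\si(A^m)=\NN(1_A,\dots,1_A)$ for $A\subs Q$.

Let $\PP$ be a finite partition of $Q$ into cells of positive measure. Choose a cell $B$ with probability $|B|$, and then $m$ independent uniform points of $B$. The resulting probability measure $\mu_\PP$ on $Q^m$ satisfies
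\[\mu_\PP(A^m)=\sum_{B\in\PP}|B|\,\Bigl(\frac{|A\cap B|}{|B|}\Bigr)^m=\int_Q\E(1_A|\PP)^m.\]
We say that, for the random configuration $y$, the partition $\PP$ is
\begin{itemize}
\item \emph{$\eps$-coarse} if $|B\setminus(B+y_l)|\leq\eps|B|$ for every cell $B$, every $l$ and every value of $y$;
\item \emph{$\eps$-fine} if $|\NN(g_1,\dots,g_m)|\leq\eps$ whenever $g_1,\dots,g_m:Q\to[-1,1]$ and one of these functions has integral zero on every cell.
\end{itemize}

We need two facts about these notions. The first is the key to the whole argument.

\begin{lem}[Comparison]\label{compare}
Suppose that $\PP$ is $\eps$-coarse, that $\PP'$ is $\eps$-fine, and that $\PP'$ refines $\PP$. Put $\theta_m=m!/m^m$. Then for every $A\subs Q$,
\begin{align}
\si(A^m)&\leq\mu_{\PP'}(A^m)+m\eps,\label{upper}\\
\mu_\PP(A^m)&\leq\theta_m\,\si(A^m)+(1-\theta_m)\,\mu_{\PP'}(A^m)+2m\eps.\label{lower}
\end{align}
\end{lem}

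The second supplies such partitions. Let $\{v_1=0,v_2,\dots,v_m\}\subs\R^m$ be a non-degenerate simplex. Its \emph{random copy at scale $\la$} is $y=(\la Uv_1,\dots,\la Uv_m)$, where $U$ is a Haar distributed orthogonal matrix. For $L\in\{1,\frac12,\frac14,\dots\}$ let $\GG_L$ be the partition of $Q=[0,1)^m$ into dyadic cubes of side $L$.

\begin{lem}[A generalized von Neumann inequality]\label{dyadic}
For the random copy at scale $\la$, the partition $\GG_L$ is $O(\la/L)$-coarse and $O((L/\la)^{1/4})$-fine.
\end{lem}

\subsection{Proof of Lemmas \ref{compare} and \ref{dyadic}}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $h=\E(1_A|\PP')$. Since $\PP'$ is $\eps$-fine, replacing $1_A$ by $h$ in one argument of $\NN$ at a time gives
\begin{equation}\label{replace}
|\si(A^m)-\NN(h,\dots,h)|\leq m\eps.
\end{equation}
For any indices $l_1,\dots,l_m$, distinct or not, H\"older's inequality gives
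\begin{equation}\label{holder}
\int_G h(x+y_{l_1})\cdots h(x+y_{l_m})\,dx\leq\int_G h^m=\mu_{\PP'}(A^m).
\end{equation}
These two estimates imply \eqref{upper}.

Now put $F_y(x)=\frac1m\sum_{l=1}^m h(x+y_l)$ and expand $F_y^m$ as an average of $m^m$ products. Exactly $m!$ of them use each index once. Bounding the others by \eqref{holder}, we obtain
\begin{equation}\label{expand}
\E_y\int_G F_y^m\leq\theta_m\,\NN(h,\dots,h)+(1-\theta_m)\,\mu_{\PP'}(A^m).
\end{equation}
For $B\in\PP$ we have $\int_B h=|A\cap B|$, because $\PP'$ refines $\PP$. Since $\PP$ is $\eps$-coarse and $0\leq h\leq1$, the mean of $F_y$ on $B$ is at least $|A\cap B|/|B|-\eps$. The function $t^m$ is convex and $m$-Lipschitz on $[0,1]$, so Jensen's inequality on each $B$ gives
\[\int_G F_y^m\geq\mu_\PP(A^m)-m\eps.\]
Together with \eqref{expand} and \eqref{replace}, this proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dyadic}]
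The first assertion holds because $|y_l|=O(\la)$. For the second, note that translating the simplex does not change $\NN$. After relabelling the vertices we may therefore assume that $v_1=0$ and that $g=g_m$ is the function with integral zero on each cell.

The span $W$ of $v_1,\dots,v_{m-1}$ has codimension $2$, and $v_m$ lies at a distance $r>0$ from it. Let $R_\phi$ be the rotation through the angle $\phi$ that fixes $W$ pointwise. Replacing $U$ by $UR_\phi$ preserves its distribution and moves only the last vertex. We average over $\phi$ and apply the Cauchy--Schwarz inequality, using $|g_1|\leq1_Q$, to get
\[|\NN(g_1,\dots,g_m)|^2\leq\E_U\int\bigl|\E_\phi\, g(x+\la UR_\phi v_m)\bigr|^2dx=\E_Z\int g(x)\,g(x+\la Z)\,dx.\]
Here $Z=U(R_\phi v_m-R_{\phi'}v_m)$, with $\phi$ and $\phi'$ independent uniform angles. The law of $Z$ is rotation invariant, and $|Z|=2r|\sin\frac{\phi-\phi'}{2}|$ has distribution function $\frac2\pi\arcsin\frac{s}{2r}$ for $0\leq s\leq 2r$. Hence $Z$ has the density
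\[K(z)=c_m\,|z|^{1-m}\,(4r^2-|z|^2)^{-1/2}\quad\text{for }0<|z|<2r,\qquad K(z)=0\quad\text{otherwise}.\]

Let $E_t$ be the $t$-neighborhood of the singular set $\{0\}\cup\{|z|=2r\}$. For small $t$, polar coordinates give $\int_{E_{3t}}K=O(t^{1/2})$ and $\int_{\R^m\setminus E_t}|\nabla K|=O(t^{-1/2})$. Treating $E_{2t}$ and its complement separately, we find for $|w|\leq t$ that
\begin{equation}\label{modulus}
\int|K(z+w)-K(z)|\,dz\leq2\int_{E_{3t}}K+t\int_{\R^m\setminus E_t}|\nabla K|=O(t^{1/2}).
\end{equation}
For larger $t$ the bound $O(t^{1/2})$ is trivial.

Write $K_\la=\la^{-m}K(\cdot/\la)$, and let $x^*$ be the center of the cell containing $x$. Then $\int_Q g(x)K_\la(x'-x^*)\,dx=0$ for every $x'$. Therefore
\[|\NN(g_1,\dots,g_m)|^2\leq\int_Q\int_Q g(x)\,g(x')\,\bigl(K_\la(x'-x)-K_\la(x'-x^*)\bigr)\,dx'\,dx=O((L/\la)^{1/2}),\]
by \eqref{modulus} with $t=\sqrt m\,L/\la$.
\end{proof}

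\section{Proof of Theorem \ref{main}: The general case}\label{general}

\subsection{Reduction to a quantitative statement}

Translate each $\De_i$ so that its first vertex is $0$. Let $Q_i=[0,1)^{n_i}$, and let $\si_i^\la$ be the measure attached to the random copy of $\De_i$ at scale $\la$. If $\La_S(\si_1^\la,\dots,\si_d^\la)>0$, then $S$ contains a product copy of $\la\De$. We will prove the following count, of which only the case $\eta=1$ is needed for Theorem \ref{main}.

\begin{prop}\label{lacunary}
For $0<\de,\eta\leq1$ there is an integer $J=O\bigl(\eta^{-1}\log\frac2\de\,\log\frac{2}{\eta\de}\bigr)$ such that the following holds. If $S\subs[0,1)^n$ has $|S|\geq\de$ and $1\geq\la_1\geq\cdots\geq\la_J$ is lacunary, then for some $j$,
\[\La_S(\si_1^{\la_j},\dots,\si_d^{\la_j})>(1-\eta)\,\de^\kappa.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Call $\la$ \emph{missing} if $S$ contains no product copy of $\la\De$, and take $\eta=1$.

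(i) Fix $0<\de<\de^*(S)$. If the missing values were unbounded, they would include a lacunary sequence $\la_1\geq\cdots\geq\la_J$. Choose a cube of side at least $\la_1$ in which $S$ has density at least $\de$. Rescaling it to $[0,1)^n$ contradicts Proposition \ref{lacunary}.

(ii) If each of the intervals $[2\cdot4^{-j},4\cdot4^{-j}]$ with $1\leq j\leq J$ contained a missing value, these values would form a lacunary sequence, again contradicting Proposition \ref{lacunary}. So one of the intervals contains none, and its length exceeds $4^{-J}$.
\end{proof}

\subsection{A counting lemma and the proof of Proposition \ref{lacunary}}

We state the main step in the generality of Section \ref{single}, so that it also applies in the lattice.

\begin{prop}[Counting Lemma]\label{count}
Let $0<\de,\eta\leq1$, $\eps\leq c\,\eta\,\de^\kappa$ and $J\geq C\eta^{-1}\log(2/\de)$. For each $1\leq i\leq d$ let $\PP_{i,0}=\{Q_i\},\PP_{i,1},\dots,\PP_{i,J}$ be successively finer partitions of a cube $Q_i$. For $1\leq j\leq J$ let $\si_{i,j}$ be the measure attached to a random configuration of $n_i$ points for which $\PP_{i,j-1}$ is $\eps$-coarse and $\PP_{i,j}$ is $\eps$-fine.

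Then for every $S\subs Q_1\times\cdots\times Q_d$ of density at least $\de$ there is a $j$ with $\La_S(\si_{1,j},\dots,\si_{d,j})>(1-\eta)\,\de^\kappa$.
\end{prop}

\begin{proof}
Write $\mu_{i,j}=\mu_{\PP_{i,j}}$ and $\theta=\theta_{n_1}\cdots\theta_{n_d}\in(0,1)$, and set
\[N_j=\La_S(\si_{1,j},\dots,\si_{d,j}),\qquad M_j=\La_S(\mu_{1,j},\dots,\mu_{d,j}).\]
Fix $j\geq1$ and let $\tau_i=\theta_{n_i}\si_{i,j}+(1-\theta_{n_i})\mu_{i,j}$. By \eqref{lower} and Lemma \ref{slice}(a),
\[M_{j-1}\leq\La_S(\tau_1,\dots,\tau_d)+O(\eps).\]
By linearity, $\La_S(\tau_1,\dots,\tau_d)$ is a convex combination of the $2^d$ numbers $\La_S(\beta_1,\dots,\beta_d)$ with $\beta_i\in\{\si_{i,j},\mu_{i,j}\}$. One of these is $N_j$, and it has weight $\theta$. Each of the others is at most $M_j+O(\eps)$, by \eqref{upper} and Lemma \ref{slice}(a). Hence
\begin{equation}\label{key}
M_{j-1}\leq\theta N_j+(1-\theta)M_j+O(\eps).
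\end{equation}

Choose $c$ so that the error in \eqref{key} is at most $\theta\eta\de^\kappa/2$, and suppose that $N_j\leq(1-\eta)\de^\kappa$ for all $j$. If $M_{j-1}\geq\de^\kappa$, then \eqref{key} gives $M_{j-1}\leq\theta(1-\eta/2)M_{j-1}+(1-\theta)M_j$, and so
\[M_j\geq(1+\theta\eta/2)\,M_{j-1}.\]
Since $M_0\geq\de^\kappa$ by Lemma \ref{slice}(b), induction yields $1\geq M_J\geq(1+\theta\eta/2)^J\de^\kappa$. This is false when $C$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lacunary}]
Let $p$ be a positive integer and pass to the subsequence $\la_j'=\la_{(2p+1)j}$. Put $L_0=1$, and for $j\geq1$ let $L_j$ be the largest power of $2$ not exceeding $2^{-p}\la_j'$. By lacunarity,
\[2^pL_j\leq\la_j'\leq2^{-p}L_{j-1}.\]
By Lemma \ref{dyadic}, for the random copy of each $\De_i$ at scale $\la_j'$, the partition $\GG_{L_{j-1}}$ is $\eps$-coarse and $\GG_{L_j}$ is $\eps$-fine, with $\eps=O(2^{-p/4})$. Some $p=O(\log\frac2{\eta\de})$ makes $\eps\leq c\,\eta\,\de^\kappa$. Proposition \ref{count} then applies as soon as the subsequence has at least $C\eta^{-1}\log(2/\de)$ terms.
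\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Proof of Theorem \ref{mainZ}: The integer lattice}\label{lattice}

\subsection{Reduction to a generalized von Neumann inequality}

Only Lemma \ref{dyadic} has to be replaced. Let $\{v_1=0,v_2,\dots,v_m\}\subs\Z^D$ be a non-degenerate simplex, where either $D\geq2m+3$, or $m=2$ and $D\geq5$. For $\rho\in\sqrt{\N}$ let
\[\Sigma_\rho=\{(y_1,\dots,y_m)\in(\Z^D)^m:\ y_a\cdot y_b=\rho^2\,v_a\cdot v_b\ \text{ for all }a,b\}.\]
For $s\in\N$ and $\la\in s\sqrt{\N}$, the \emph{random copy at scale $\la$ with step $s$} is $sy$, where $y$ is uniform in $\Sigma_{\la/s}$.

Let $Q\subs\Z^D$ be a cube of side $L_0$. When $s\mid L\mid L_0$, cut $Q$ into cubes of side $L$, and cut these into residue classes modulo $s$. We call the resulting partition $\GG_{s,L}$. It is $O(\la/L)$-coarse for the random copy just defined, since the vectors $sy_l$ lie in $(s\Z)^D$ and have length $O(\la)$.

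\begin{lem}[A generalized von Neumann inequality on $\Z^D$]\label{fineZ}
For $0<\eps\leq1/2$ there is an integer $q$ with $\eps^{-1}\leq q\leq\exp(\eps^{-C})$ such that $q$, and likewise every positive multiple of $q$, has the following property. If $sq\mid L\mid L_0$ and $\la\in s\sqrt{\N}$ satisfies $\la\geq q^2L$, then $\Sigma_{\la/s}$ is nonempty and $\GG_{sq,L}$ is $O(\eps)$-fine for the random copy at scale $\la$ with step $s$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{mainZ}]
Put $\de_0=2^{-n}\de$, $\eps=c\,\de_0^\kappa$ and $J=\lceil C\log(2/\de_0)\rceil$. Let $q$ be the product of the integers given by Lemma \ref{fineZ} for $\De_1,\dots,\De_d$, and let $q_0=q^J$. This number obeys the stated bound.

Suppose that $L_0,\dots,L_J$ are powers of $q$ with $L_J=q_0$, and that $\la_1,\dots,\la_J\in q_0\sqrt{\N}$ satisfy
\begin{equation}\label{scales}
q^2L_j\leq\la_j\leq L_{j-1}/q\qquad(1\leq j\leq J).
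\end{equation}
In each factor take the partitions $\GG_{q^j,L_j}$ for $0\leq j\leq J$, and the random copies at scale $\la_j$ with step $q^{j-1}$ for $1\leq j\leq J$. For the $j$-th copy, the $(j-1)$-th partition is $O(\eps)$-coarse and the $j$-th is $O(\eps)$-fine. By Proposition \ref{count} with $\eta=1$, any set of density at least $\de_0$ in a cube of side $L_0$ contains a product copy of some $\la_j\De$.

(i) Suppose that the missing values in $q_0\sqrt{\N}$ are unbounded. Then we can choose $\la_J,L_{J-1},\dots,\la_1,L_0$, in this order, so that \eqref{scales} holds and every $\la_j$ is missing. If $L_0$ is taken large enough, then $S$ has density at least $\de_0$ in some cube of side $L_0$. This is a contradiction.

(ii) Take $L_j=q^{4J-3j}$ and $\la_j=q^2L_j$. Since $L_0=q_0^4\leq N$, at most $(2N/L_0)^n$ cubes of side $L_0$ suffice to cover $\{1,\dots,N\}^n$. In one of them $S$ has density at least $\de_0$.
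\end{proof}

\subsection{Proof of Lemma \ref{fineZ}}

We first state the number theory that we use. Write $e(t)=e^{2\pi it}$. For a real symmetric $k\times k$ matrix $X$, a real $D\times k$ matrix $\Xi$ and a power of two $R\geq1$, define
\[\Theta_R(X,\Xi)=\sum_{Y\in\Z^{D\times k}}e\bigl(\tfrac12\tr(Y^tYX)+\tr(Y^t\Xi)\bigr)\,e^{-\pi\tr(Y^tY)/R^2}.\]
Let $I_R(\Xi)$ be the mean of $|\Theta_R(X,\Xi)|$ over all symmetric $X$ with entries in $[0,2]$.

\begin{thmC}[Kitaoka \cite{Kitaoka}, Magyar \cite{Magyar}]
Let $k\geq1$ and $D\geq2k+3$.
\begin{itemize}
\item[(a)] Fix $V\in\Z^{D\times k}$ of rank $k$. For all sufficiently large $\rho\in\sqrt{\N}$, the number of $Y\in\Z^{D\times k}$ with $Y^tY=\rho^2V^tV$ lies between two positive constant multiples of $\rho^{k(D-k-1)}$.

\smallskip
\item[(b)] One has $I_R(\Xi)=O(R^{k(D-k-1)})$ uniformly in $\Xi$. Moreover, for $0<\eps\leq1/2$ there is a positive integer $q\leq\exp(\eps^{-C})$ such that $I_R(\Xi)\leq\eps^2R^{k(D-k-1)}$ whenever $R\geq q$ and the first column of $\Xi$ is at distance at least $q/R$ from $q^{-1}\Z^D$.
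\end{itemize}
\end{thmC}

Both parts are recorded in \cite{LMNW}. Part (a) is quoted in its introduction. Part (b) consists of the two estimates that end its Section 2, taken with the identity Gram matrix, which are derived in its Section 3 from \cite[Section 5]{Magyar}. One may take $q=2^{2^{j+2}}\lcm\{1,\dots,2^j\}$, where $2^j$ is a large constant times $\eps^{-2}$. Clearly (b) remains true when $q$ is replaced by a multiple.

For any symmetric integer matrix $T$ with $\tr T=O(R^2)$, orthogonality in $X$ gives
\begin{equation}\label{orth}
\Bigl|\sum_{Y^tY=T}e(\tr(Y^t\Xi))\Bigr|=e^{\pi\tr T/R^2}\,\Bigl|\E_X\,e\bigl(-\tfrac12\tr(TX)\bigr)\,\Theta_R(X,\Xi)\Bigr|=O(I_R(\Xi)).
\end{equation}

\begin{proof}[Proof of Lemma \ref{fineZ}]
The case $m=1$ is trivial. Take $q$ from Theorem C(b), with $k=1$ if $m=2$ and with $k=m$ if $m\geq3$. Passing to a multiple, we may assume that $q$ exceeds $\eps^{-1}$ and the thresholds in Theorem C(a) for the simplex and its faces. Put $\rho=\la/s\geq q$, and let $R$ be the power of two in $[\rho,2\rho)$. Then $|\Sigma_\rho|\geq c\rho^{(m-1)(D-m)}$.

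As before, we may assume that $g=g_m$ has sum zero on every cell. In this proof $|Q|$, norms and inner products refer to counting measure. Let $\Phi$ be the set of faces $f=(y_1,\dots,y_{m-1})$ of elements of $\Sigma_\rho$. The Cauchy--Schwarz inequality over $Q\times\Phi$ and Plancherel's theorem give
\begin{equation}\label{planch}
|\NN(g_1,\dots,g_m)|^2\leq\frac1{|Q|}\int_{\T^D}|\widehat g(\xi)|^2H(s\xi)\,d\xi,\qquad
H(\zeta):=\frac{|\Phi|}{|\Sigma_\rho|^2}\sum_{f\in\Phi}\Bigl|\sum_{z:\,(f,z)\in\Sigma_\rho}e(z\cdot\zeta)\Bigr|^2.
\end{equation}

We claim that $H(\zeta)=O(1)$ everywhere, and that $H(\zeta)=O(\eps^2)$ when $\zeta$ is at distance at least $q/\rho$ from $q^{-1}\Z^D$. If $m=2$, then $|\Phi|=1$, and the claim follows from \eqref{orth} and Theorem C(b) with $k=1$. If $m\geq3$, expanding the square gives a sum of $e((z-z')\cdot\zeta)$ over matrices $Y=(z,z',y_2,\dots,y_{m-1})$. Every entry of $Y^tY$ is prescribed except $z\cdot z'$, which takes $O(\rho^2)$ values. For each value we apply \eqref{orth} and Theorem C(b) with $k=m$ and $\Xi=(\zeta,-\zeta,0,\dots,0)$. Since $|\Phi|=O(\rho^{(m-2)(D-m+1)})$ by Theorem C(a), the claim follows from the identity
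\[(m-2)(D-m+1)+2+m(D-m-1)=2(m-1)(D-m).\]

Let $\Omega\subs\T^D$ be the $(q/\la)$-neighborhood of $(sq)^{-1}\Z^D$, and define $u\in\ell^2(\Z^D)$ by $\widehat u=1_\Omega\,\widehat g$. By \eqref{planch} and the claim,
\[|\NN(g_1,\dots,g_m)|^2=O\bigl(\eps^2+\|u\|_2^2/|Q|\bigr).\]
It remains to bound $\|u\|_2$. Each cell of $\GG_{sq,L}$ has $b=(L/sq)^D$ points. The differences of two points in a common cell form a set $\Gamma\subs(sq\Z)^D$ of at most $2^Db$ vectors, each of length $O(L)$. For $w\in\Gamma$ and $\xi\in\Omega$ we have $|e(w\cdot\xi)-1|=O(qL/\la)=O(\eps)$. With $u_0=\E(u1_Q|\GG_{sq,L})$, Jensen's inequality and Plancherel's theorem therefore give
\[\sum_{x\in Q}|u(x)-u_0(x)|^2\leq\frac1b\sum_{w\in\Gamma}\|u(\cdot+w)-u\|_2^2=O(\eps^2\|u\|_2^2).\]
Since $g$ is supported on $Q$ and is orthogonal to $u_0$,
\[\|u\|_2^2=\langle g,u\rangle=\langle g,u-u_0\rangle=O\bigl(\eps\,|Q|^{1/2}\|u\|_2\bigr).\]
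Thus $\|u\|_2^2=O(\eps^2|Q|)$, as required.
\end{proof}

\end{document}
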